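\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cinf}{c_{\mathrm{inf}}^{\mathrm{TGT}}}
\newcommand{\vS}{\boldsymbol S}
\newcommand{\vT}{\boldsymbol T}
\newcommand{\vD}{\boldsymbol D}
\newcommand{\vW}{\boldsymbol W}
\newcommand{\vB}{\boldsymbol B}
\newcommand{\vX}{\boldsymbol X}

\title{Threshold Group Testing with Arbitrary Test Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study noiseless, non-adaptive Threshold Group Testing with a fixed threshold $t\ge2$ and $k=\lfloor n^\theta\rfloor$ defectives among $n$ items. Van der Hofstad, M\"uller and Riddlesden located the phase transition of the constant-column design at $\cinf k\log(n/k)$ tests, subject to an analytic conjecture for $t\geq3$. They also conjectured that no other design does better. We prove the first conjecture and disprove the second.

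Our main result is that, over all designs, the optimal number of tests is $k\log(n/k)+(k\log k)/t$ up to absolute constant factors. The lower bound needs no assumption on the design. Previous constructions have $\sqrt t$ in place of $t$, so they are suboptimal by an unbounded factor. Moreover, for every $t\ge2$ and every $\theta$ above an explicit value, a constant strictly below $\cinf$ allows exact recovery with probability $1/\e-o(1)$, and with high probability if $t>6500$.
\end{abstract}

\noindent\textbf{Keywords:} Threshold Group Testing, Statistical Inference, Correlation Inequalities.

\section{Introduction}

In \emph{threshold group testing} (TGT), an unknown set of defective items is to be identified from pooled tests. Each test reports whether its pool holds at least $t$ defectives. The problem goes back to Damaschke \cite{Dam}, and the case $t=1$ is classical group testing (CGT). For CGT, the constant-column design is asymptotically optimal among all non-adaptive designs \cite{CGHL1,CGHL2}. We show that this changes when $t\ge2$.

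\subsection{Model}

Fix $\theta\in(0,1)$ and an integer $t\geq 2$, put $k=\lfloor n^\theta\rfloor$, and let $n\to\infty$. The set $\vS$ of defectives is a uniformly random $k$-subset of $[n]$. A \emph{test design} is a list of $m$ subsets of $[n]$, possibly random but independent of $\vS$. A test $a$ is positive if $|a\cap\vS|\ge t$. An algorithm receives the design, the outcomes and $k$, and it \emph{succeeds} if it outputs $\vS$. We write w.h.p.\ for ``with probability $1-o(1)$''.

Two variants appear only where we say so. With \emph{multi-edges}, tests are multisets and defectives are counted with multiplicity \cite{HMR,SPOT}. With \emph{selectable thresholds}, each test $a$ is given its own threshold $t_a\in[t]$ \cite{TMS}.

\subsection{Main Results and Motivating Question}

Let $H$ be the binary entropy function in nats, and write
\begin{gather*}
u=t-1,\qquad \vartheta=\frac{\theta}{1-\theta},\qquad P_j(r)=\pr(\Po(r)=j),\qquad q(r)=\pr(\Po(r)\le u),\\
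h(r)=H(q(r)),\qquad g(r)=-r\log(1-P_u(r)),\qquad
\cinf=\min_{r>0}\max\Big\{\frac1{h(r)},\frac{\vartheta}{g(r)}\Big\}.
\end{gather*}
In a constant-column design, every item joins the same number of uniformly chosen tests. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 1.3]{HMR}}]\label{thm:HMR}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] On a constant-column design with $m<(1-\eps)\cinf k\log(n/k)$, every algorithm succeeds with probability $o(1)$.
\item[(b)] Suppose that $t=2$ or that \cite[Conjecture 1.2]{HMR} holds. If $m>(1+\eps)\cinf k\log(n/k)$, then some constant-column design allows success w.h.p.
\end{enumerate}
\end{theorem}

It is conjectured in \cite{HMR}, and again in \cite{SPOT}, that $\cinf$ is also the threshold for arbitrary designs. This leads to our question.
\begin{quote}
\emph{How many tests does TGT need when the design is unrestricted?}
\end{quote}

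\subsubsection{The Sublinear Regime}

Our main theorem answers the question up to a factor that depends on neither $t$ nor $\theta$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $t\ge2$, $\theta\in(0,1)$ and $\eps>0$.
\begin{enumerate}
\item[(a)] On any test design with
\[
m\le(1-\eps)\max\Big\{k\log_2\frac nk,\ \frac{k\log k}{t}\Big\},
\]
every algorithm succeeds with probability $o(1)$.
\item[(b)] There are a test design with
\[
m\le(1+\eps)k\log_2\frac nk+C\,\frac{k\log k}{t}
\]
and an algorithm that succeeds w.h.p.
\end{enumerate}
\end{theorem}

Let $r_1$ and $r_2$ be the maximisers of $h$ and $g$, and put $g^*=g(r_2)$. By Lemma~\ref{lem:pair}, $g^*=\sqrt{t/(2\pi)}+O(1)$. The constant-column design needs at least $(1-o(1))(k\log k)/g^*$ tests. For $\theta$ close to $1$, Theorem~\ref{thm:main} therefore saves a factor of order $\sqrt t$, and shows that no larger order can be saved.

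The constant $C$ in our proof is large, so small thresholds need a separate statement. Define $\theta_t$ by $\theta_t/(1-\theta_t)=g^*/h(r_2)$. For $\theta>\theta_t$ we have $\cinf=\vartheta/g^*$.

\begin{theorem}\label{thm:beat}
Let $t\ge2$ and $\theta>\theta_t$. There are $c<\cinf$, a test design with $m\le ck\log(n/k)$, and an algorithm that succeeds with probability at least $1/\e-o(1)$. If $t>6500$, they can be chosen so that the algorithm succeeds w.h.p.
\end{theorem}

Hence there is no $t\ge 2$ for which Theorem~\ref{thm:HMR}(a) extends to arbitrary designs. For $t=2$, it fails for all $\theta>\theta_2\approx0.480$. For $\theta\le0.476$, on the other hand, $\cinf=1/\log 2$ is just the counting bound. Our proofs also cover the two variants of the model.

\begin{theorem}\label{thm:variants}
\begin{enumerate}
\item[(a)] With selectable thresholds, Theorem~\ref{thm:main} holds with $C=6.2$, and Theorem~\ref{thm:beat} holds with success w.h.p.\ for every $t\ge2$.
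\item[(b)] With multi-edges, Theorem~\ref{thm:main}(a) holds with $2t-1$ in place of $t$, and Theorem~\ref{thm:beat} holds with success w.h.p.\ also for $t\in\{2,3\}$.
\end{enumerate}
\end{theorem}

Finally, we complete the analysis of the constant-column design itself.

\begin{theorem}\label{thm:conj}
Conjecture 1.2 of \cite{HMR} is true. Thus Theorem~\ref{thm:HMR}(b) holds unconditionally for every $t\ge2$.
\end{theorem}

\subsubsection{The Linear Regime}

Suppose instead that items are defective independently with a fixed probability $\alpha\in(0,1)$. By \cite[Theorem 1.5]{HMR}, designs that obey certain degree bounds need $\Omega(n\log n)$ tests. The same is conjectured there for all designs without multi-edges. A simple version of our construction shows that this is false too.

\begin{proposition}\label{prop:linear}
In the linear regime, $Jn$ tests allow success w.h.p.\ for any $J=J(n)\to\infty$.
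\end{proposition}

\subsection{Previous Work}

Coja-Oghlan, van der Hofstad, Krieg, M\"uller, Riddlesden and Scheftelowitsch \cite{SPOT} attain $\cinf$ for every $t$ in polynomial time. Their design is spatially coupled, which lets them bypass the analytic conjecture without settling it.

Tran, McMorrow and Scarlett \cite{TMS} introduced selectable thresholds. They prove the lower bound $(k\log k)/g^*$ for deterministic designs under two regularity assumptions. Theorems~\ref{thm:beat} and~\ref{thm:variants} show that some such assumption is necessary. They also repeat a pool at $O(\sqrt t)$ consecutive thresholds, and obtain the upper bound $(1+o(1))k\log_2(n/k)+O((k\log n)/\sqrt t)$. We are not aware of an earlier small-error lower bound for unrestricted designs with $t\ge2$ that goes beyond counting.

Reading one pool at several thresholds is also the setting of semi-quantitative group testing \cite{EM}. Adding a random \emph{reference group} to a pool in order to shift its threshold is an idea of Chan, Cai, Bakshi, Jaggi and Saligrama \cite{CCBJS}, and it is related to the reduction via dummy items in \cite{HMR}. Our designs combine these two ideas.

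\subsection{Discussion and Outlook}

Call a test \emph{pivotal} for an item if changing that item's label changes the outcome. An item with no pivotal test is \emph{disguised}. For large $\theta$, disguised items are the obstacle to recovery. In CGT, the FKG inequality shows that overlaps between tests only make disguise more likely. The failure of this argument for $t\geq2$ is noted in \cite{HMR}, and it turns out to reflect a real effect.

\paragraph{Proof Strategy for the Upper Bound.}
If a pool is read at two different thresholds, then the events that the two readings are pivotal for an item are disjoint. This is better than independence, and it leads to Theorem~\ref{thm:beat}. For Theorem~\ref{thm:main}(b), we read a pool with about $t/5$ defectives at \emph{all} thresholds $1,\dots,t$. An item then escapes only if the pool holds at least $t$ other defectives, which has probability $\e^{-\Omega(t)}$. Reference groups shift the threshold by random amounts, so we must arrange for $O(t)$ of them to produce all $t$ shifts. The split into small and large overlaps follows \cite{CGHL1,HMR}.

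\paragraph{Proof Strategy for the Lower Bound.}
We replace the FKG inequality by an inequality for non-monotone events, Lemma~\ref{lem:avoid}. Its proof counts the runs of a repair procedure, somewhat in the spirit of \cite{MT}. Averaging the logarithms of the disguise probabilities is due to Aldridge \cite{Ald}, and passing through an i.i.d.\ prior follows \cite{CGHL2}.

\paragraph{Future Directions.}
We do not determine the exact constant for arbitrary designs. In the basic model, we also do not know whether $\cinf$ can be beaten \emph{with high probability} when $2\le t\le6500$. If it cannot for some such $t$, then Theorem~\ref{thm:beat} implies that the optimal success probability has no sharp threshold. Our algorithms use exhaustive search, and efficient versions would be of interest.

\subsection{Outline}

Section~\ref{sec:start} states two analytic lemmas and deduces Theorem~\ref{thm:conj}. Section~\ref{sec:lower} proves the lower bounds and Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:linear} treats the linear regime. The analytic lemmas are proved in the appendices.

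\section{Getting Started}\label{sec:start}

\subsection{Preliminaries}

We have $q(r_1)=1/2$. By \cite[Lemmas 2.1--2.4]{HMR} and their proofs, the minimiser $r^*$ in the definition of $\cinf$ is unique, and
\begin{equation}\label{eq:r}
u\le r_1\le u+\log2,\qquad r_1\le r^*\le r_2<t .
\end{equation}
For $j\ge1$ put $b_j=P_j(j)=\max_rP_j(r)$. Since $b_{j+1}/b_j=(1+1/j)^j/\e$, the sequence $b_j$ decreases and $\sqrt j\,b_j$ increases. Stirling's formula gives
\begin{equation}\label{eq:stirling}
\e^{-1/(12j)}\le b_j\sqrt{2\pi j}\le1 .
\end{equation}
We use the Chernoff, bounded differences and Efron--Stein inequalities in their standard forms \cite{BLM}.

\subsection{Uniqueness and Recovery}

Given the design and the outcomes, $\vS$ is uniform on the $k$-sets that produce those outcomes. We call these sets \emph{consistent}. If $\vS$ is the only consistent set, exhaustive search finds it. If w.h.p.\ there are $\omega(1)$ consistent sets, every algorithm succeeds with probability $o(1)$. Moreover, no algorithm succeeds with probability above $2^m/\binom nk$. This \emph{counting bound} gives the first term in Theorem~\ref{thm:main}(a), in all variants of the model.

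\subsection{Two Analytic Lemmas}

For $\alpha\in[0,1]$, let $\vB\sim\Po(\alpha r)$ and $\vX_1,\vX_2\sim\Po((1-\alpha)r)$ be independent, and set
\[
p(r,\alpha)=\pr(\vB+\vX_1\le u,\ \vB+\vX_2\le u).
\]

\begin{lemma}\label{lem:overlap}
Let $t\ge2$, $r\in[r_1,t]$, $\alpha\in[0,1]$ and $q=q(r)$. Then
\[
p(r,\alpha)\le q^{2-\alpha}\qquad\text{and}\qquad 1-2q+p(r,\alpha)\le(1-q)^{2-\alpha}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Write $q=q(r^*)$ and $p=p(r^*,\alpha)$. The conjecture asserts that
\[
1-\alpha+c\Big(q\log\frac pq+(1-q)\log\frac{1-2q+p}{1-q}\Big)<0
\]
for all $c>\cinf$ and $\alpha\in(0,1)$. By \eqref{eq:r} and Lemma~\ref{lem:overlap}, the left side is at most $(1-\alpha)(1-c\,h(r^*))$. This is negative because $c>\cinf\ge1/h(r^*)$.
\end{proof}

For a set $\Theta$ of integers that are at most $t$, define
\[
\varphi(r,\Theta)=-\log\pr\big(\Po(r)+1\notin\Theta\big).
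\]
Thus $\e^{-\varphi(r,\Theta)}$ is the probability that no threshold in $\Theta$ is pivotal for an item that is pooled with $\Po(r)$ other defectives. Note that $0\le\varphi(r,\Theta)\le\varphi(r,[t])<\infty$ and $g(r)=r\varphi(r,\{t\})$.

\begin{lemma}\label{lem:pair}
We have $g^*=\sqrt{t/(2\pi)}+O(1)$ as $t\to\infty$. Furthermore:
\begin{enumerate}
\item[(a)] $\frac u2\,\varphi(u,\{t-1,t\})>g^*$ for every $t\ge2$;
\item[(b)] $\frac u2\,\E\,\varphi(u,\{t-\vW,t\})>g^*$ for every $t>6500$, where $\vW\sim\Po(\log(u/7))$.
\end{enumerate}
\end{lemma}

\section{Information-Theoretic Lower Bound}\label{sec:lower}

We treat all variants of the model at once. In this section a test is a function $a:[n]\to\{0,\dots,w\}$ together with a threshold $t_a\in[t]$. Write $a(A)=\sum_{y\in A}a(y)$. The test is positive if $a(\vS)\ge t_a$, and it \emph{contains} $y$ if $a(y)>0$.

\begin{proposition}\label{prop:lower}
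Fix $w\ge1$ and $\eps\in(0,1)$. If $m\le(1-\eps)(k\log k)/(t-1+w)$, then every algorithm succeeds with probability $o(1)$, uniformly over all designs.
\end{proposition}

Together with the counting bound, the case $w=1$ gives Theorem~\ref{thm:main}(a) and the lower bound in Theorem~\ref{thm:variants}(a). Multiplicities above $t$ can be lowered to $t$ without changing any outcome, so the case $w=t$ gives the lower bound in Theorem~\ref{thm:variants}(b).

\subsection{A Substitute for the FKG Inequality}

A \emph{$p$-random} subset contains each element independently with probability $p\in(0,1)$.

\begin{lemma}\label{lem:avoid}
Let $\mu$ be the law of a $p$-random subset of a finite set $V$. For $i\in[d]$, let $f_i:V\to\{0,\dots,w\}$, and let $s_i$ be an integer with $0\le s_i<f_i(V)$. Then
\[
\mu\big(\{A: f_i(A)\ne s_i\text{ for all }i\}\big)\ \ge\ \prod_{i=1}^d\Big(1+\frac{1-p}{p}\cdot\frac{s_i+w}{f_i(V)-s_i}\Big)^{-1}.
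\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event on the left. Draw a set from $\mu$ and repair it as follows. As long as some $f_i$ takes the value $s_i$ on the current set, take the least such $i$ and add one new element $y_i$. An element $y$ outside the current set is chosen with probability $f_i(y)/(f_i(V)-s_i)$. From then on $f_i$ exceeds $s_i$. So each index is repaired at most once, and the procedure ends in a set $A\in\mathcal E$.

Let $I$ be the set of repaired indices, and call $(A,I,(y_i)_{i\in I})$ the \emph{record} of the run. A record is \emph{feasible} if it has positive probability. A feasible record determines the initial set $A\setminus\{y_i:i\in I\}$, and hence the whole run. Its probability is therefore
\begin{equation}\label{eq:record}
\mu(A)\prod_{i\in I}\frac{1-p}{p}\cdot\frac{f_i(y_i)}{f_i(V)-s_i}.
\end{equation}

Fix $A$ and $I$. We claim that for every $J\subseteq I$ and every choice of $(y_i)_{i\in I\setminus J}$,
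\begin{equation}\label{eq:claim}
\sum_{(y_i)_{i\in J}}\ \prod_{i\in J}f_i(y_i)\le\prod_{i\in J}(s_i+w),
\end{equation}
where the sum is over all completions to a feasible record. We use induction on $|J|$. The claim is clear if $J$ is empty or if there is no completion.

Otherwise put $A_J=A\setminus\{y_i:i\in I\setminus J\}$. Pick one completion, and let $j$ be the member of $J$ that is repaired last in its run. All elements added after $y_j$ are missing from $A_J$. So $A_J$ is a subset of the set held just after the repair of $j$, and
\[
f_j(A_J)\le s_j+w .
\]
This inequality no longer refers to the completion that we picked. In \emph{every} completion the added elements are distinct members of $A$, so that $y_j\in A_J$. Summing over $y_j\in A_J$ and applying the induction hypothesis to $J\setminus\{j\}$ proves \eqref{eq:claim}.

Finally, sum \eqref{eq:record} over all feasible records and use \eqref{eq:claim} with $J=I$. This gives
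\[
1\le\mu(\mathcal E)\sum_{I\subseteq[d]}\ \prod_{i\in I}\frac{1-p}{p}\cdot\frac{s_i+w}{f_i(V)-s_i},
\]
which is the assertion.
\end{proof}

\subsection{Disguised Items}

Fix a deterministic design as in Proposition~\ref{prop:lower}. All estimates will be uniform in the design, so random designs follow by conditioning. Note that $m\le k\log n$.

Call a test \emph{small} if it contains at most $(n/k)\log^2n$ distinct items. Let $V$ be the set of items that lie in at most $\log^4n$ small tests. Double counting gives $n-|V|\le n/\log n$. Obtain $V'$ from $V$ by deleting all items that lie in a small test $a$ with $a(V)\le\log n$. At most $m\log n$ items are deleted, so $|V'|=(1-o(1))n$.

For $x\in V$, let $N(x)$ consist of $x$ and all items that share a small test with $x$. Put
\[
K=\log^6n,\qquad \eta=k^{-\eps/4},\qquad p=(1-\eta)k/n .
\]
Then $|N(x)|\le Kn/k\le K/p$. Let $\vS_0$ be a $p$-random subset of $[n]$. For $x\in V'$, let $\mathcal F_x$ be the event that $x\notin\vS_0$ and
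\[
a(\vS_0)\notin[t_a-a(x),\,t_a-1]\quad\text{for every small test $a$ containing $x$}.
\]
On this event, adding $x$ to $\vS_0$ changes the outcome of no small test. Let $\vD$ be the set of $x\in V'$ for which $\mathcal F_x$ occurs.

\begin{lemma}\label{lem:many}
W.h.p., $|\vD|\ge nk^{-1+\eps/2}$.
\end{lemma}

\begin{proof}
Throughout the proof we condition on an arbitrary value of $\vS_0\setminus V$.

\emph{First moment.} Let $x\in V'$ and suppose that $x\notin\vS_0$. For each small test $a$ containing $x$, the event $\mathcal F_x$ forbids at most $a(x)$ values of $a(\vS_0\cap V)$. All of them lie in $\{0,\dots,t-1\}$, while $a(V)>\log n$. Lemma~\ref{lem:avoid} on the ground set $V\setminus\{x\}$, together with $1+z\le\e^z$, gives
\[
\pr(\mathcal F_x)\ge(1-p)\exp\Big(-(1+o(1))\,\frac{t-1+w}{p}\sum_{a}\frac{a(x)}{a(V)}\Big),
\]
where the sum is over the small tests containing $x$. For each such test, $\sum_{x\in V'}a(x)/a(V)\le1$. By Jensen's inequality,
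\begin{equation}\label{eq:mean}
\E|\vD|\ge(1-p)|V'|\exp\Big(-(1+o(1))\frac{(t-1+w)m}{p|V'|}\Big)\ge nk^{-1+\eps-o(1)} .
\end{equation}

\emph{Variance.} The label of $y\in V$ affects $\mathcal F_x$ only if $y\in N(x)$, or equivalently $x\in N(y)$. There are at most $K/p$ such $x$. The Efron--Stein and Cauchy--Schwarz inequalities give
\begin{align*}
\operatorname{Var}|\vD|
&\le p(1-p)\sum_{y\in V}\frac Kp\sum_{x\in V'\cap N(y)}\big(\pr(\mathcal F_x\mid y\in\vS_0)+\pr(\mathcal F_x\mid y\notin\vS_0)\big)\\
&\le\frac Kp\sum_{x\in V'}\Big(\E\big[\mathbf 1_{\mathcal F_x}\,|\vS_0\cap V\cap N(x)|\big]+K\,\pr(\mathcal F_x)\Big).
\end{align*}
The variable $|\vS_0\cap V\cap N(x)|$ is binomial with mean at most $K$, so it exceeds $2K$ with probability at most $\e^{-K/3}$. Hence
\[
\operatorname{Var}|\vD|\le\frac Kp\big(3K\,\E|\vD|+n^2\e^{-K/3}\big).
\]
By \eqref{eq:mean}, $p\,\E|\vD|\ge k^{\eps-o(1)}$, so the right side is $o((\E|\vD|)^2)$. Chebyshev's inequality completes the proof.
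\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Since $\eta k\ge k^{3/4}$, w.h.p.\ $k-|\vS_0|=(1+o(1))\eta k$. If $|\vS_0|\le k$, let $\vT$ be a uniform subset of $[n]\setminus\vS_0$ of size $k-|\vS_0|$, and put $\vS=\vS_0\cup\vT$. Otherwise draw $\vS$ afresh. By symmetry, $\vS$ is a uniform $k$-set.

Condition on a value of $\vS_0$ that has the typical size and satisfies Lemma~\ref{lem:many}. An item outside $\vS_0$ lies in $\vT$ with probability $\nu=(1+o(1))\eta k/n$, and two given items both do so with probability at most $\nu^2$. We have $\nu|\vD|\to\infty$ and $\nu|N(x)|\le2\eta K=o(1)$. Therefore the following hold w.h.p.
\begin{enumerate}
\item[(i)] Some $x\in\vD$ has $N(x)\cap\vT=\{x\}$. Indeed, the hypergeometric variable $|\vD\cap\vT|$ is at least $\nu|\vD|/2$ w.h.p. The expected number of $x\in\vD\cap\vT$ with a second element of $\vT$ in $N(x)$ is $o(\nu|\vD|)$.
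\item[(ii)] At least half of the items $x'\in\vD$ have $N(x')\cap\vT=\emptyset$, by Markov's inequality.
\end{enumerate}
Without the conditioning, the Chernoff bound and a union bound show that w.h.p.\ every test that is not small contains at least $t+1$ distinct defectives.

Take $x$ as in (i) and $x'$ as in (ii), and replace $x$ by $x'$ in $\vS$. Tests that are not small stay positive. No small test contains both items, because $x\in\vT$. In a small test containing $x$, the count drops from $a(\vS_0)+a(x)$ to $a(\vS_0)$. In a small test containing $x'$, it rises from $a(\vS_0)$ to $a(\vS_0)+a(x')$. By $\mathcal F_x$ and $\mathcal F_{x'}$, no outcome changes. So w.h.p.\ there are at least $|\vD|/2=\omega(1)$ consistent sets. \qed

\section{Information-Theoretic Upper Bound}\label{sec:upper}

We first suppose that pools can be read at several thresholds. Section~\ref{sec:ref} explains how to simulate this with the single threshold $t$.

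A \emph{layer of load $r$} on a set $V$ of items has $\lceil k/r\rceil$ bins, and places each item in a uniformly random bin. All placements, within and across layers, are independent. To \emph{read} a layer at a set $\Theta$ is to learn, for each bin and each $\tau\in\Theta$, whether the bin holds at least $\tau$ defectives.

\begin{proposition}\label{prop:layers}
Fix $r\in[r_1,t]$, $r'>0$ and $\eps>0$. Let $S\subseteq V\subseteq[n]$ with $|S|=k'=(1+o(1))k$. Take $\Delta_0$ \emph{plain} layers of load $r$, read at $\{t\}$, and $\Delta_1$ layers of load $r'$, read at sets $\Theta_1,\dots,\Theta_{\Delta_1}\subseteq[t]$. Suppose that $\Delta_0+\Delta_1=O(\log n)$ and
\begin{align}
\Delta_0\,h(r)/r&\ge(1+\eps)\log(n/k),\label{eq:C1}\\
\Delta_0\,g(r)/r+\sum_{j\le\Delta_1}\varphi(r',\Theta_j)&\ge(1+\eps)\log k.\label{eq:C2}
\end{align}
Then w.h.p.\ no other $k'$-subset of $V$ gives the same readings as $S$. The error probability is uniform in $S$, $V$ and the $\Theta_j$.
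\end{proposition}

Call a $k'$-set $S'\subseteq V$ with the same readings as $S$ a \emph{competitor at distance} $\ell=|S\setminus S'|$. The proposition follows from the next two lemmas.

\subsection{Small Overlap}

\begin{lemma}
For every fixed $\delta>0$, w.h.p.\ there is no competitor at distance $\ell>\delta k$.
\end{lemma}

\begin{proof}
We use only the plain layers. Put $B=\lceil k/r\rceil$ and $q=q(r)$. The number of negative bins of a layer under $S$ has mean $(q+o(1))B$. Call the layer \emph{balanced} if this number is within $k^{2/3}$ of its mean. By the bounded differences inequality, w.h.p.\ all plain layers are balanced.

Fix a set $S'$ at distance $\ell$ and put $\alpha=1-\ell/k'$. We bound the probability that one layer is balanced and does not distinguish $S'$ from $S$. Replace the sizes of $S\cap S'$, $S\setminus S'$ and $S'\setminus S$ by independent Poisson variables with the same means. By \eqref{eq:stirling}, all three equal their means with probability $\Omega(k^{-3/2})$.

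In the Poisson model the bins are independent. A bin is negative for both sets with probability $p(r,\alpha)+o(1)$, and positive for both with probability $1-2q+p(r,\alpha)+o(1)$, uniformly in $\alpha$. By Lemma~\ref{lem:overlap}, the probability in question is at most
\[
O(k^{3/2})\sum_{i}\binom Bi\big(q^{2-\alpha}+o(1)\big)^{i}\big((1-q)^{2-\alpha}+o(1)\big)^{B-i}
=\exp\big(-(1-\alpha)Bh(r)+o(k)\big),
\]
where the sum is over the balanced values $i=(q+o(1))B$.

There are at most $2^{k'}(\e n/\ell)^\ell=\exp(\ell\log(n/k)+O(k))$ sets at distance $\ell>\delta k$, and the layers are independent. By \eqref{eq:C1}, the probability that all plain layers are balanced and some competitor at distance $\ell$ exists is at most
\[
\exp\big(-\eps\ell\log(n/k)+o(k\log n)\big)=\exp(-\Omega(k\log n)).
\]
Now sum over $\ell$.
\end{proof}

\subsection{Large Overlap}

\begin{lemma}
There is a $\delta>0$ such that w.h.p.\ there is no competitor at distance $1\le\ell\le\delta k$.
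\end{lemma}

\begin{proof}
Here $j$ ranges over all $\Delta_0+\Delta_1$ layers. Let $\varphi_j$ be the value of $\varphi$ at the load and threshold set of layer $j$. These numbers are bounded, and $\sum_j\varphi_j\ge(1+\eps)\log k$ by \eqref{eq:C2}. Call a bin \emph{tight} if its number of defectives belongs to the threshold set of its layer.

Fix $x\in S$. Its bin in layer $j$ fails to be tight with probability $\e^{-\varphi_j}+o(1)$, independently over $j$. Let $z\in(0,1)$ and $\beta>0$ be fixed. By Markov's inequality, the probability that $x$ lies in fewer than $\beta\log n$ tight bins is at most
\[
z^{-\beta\log n}\prod_j\big(\e^{-\varphi_j}+z+o(1)\big)\le k^{-1-\eps}\,n^{\beta\log(1/z)+O(z)}.
\]
Choose first $z$ and then $\beta$ so small that this is $o(1/k)$. Then w.h.p.\ every defective lies in at least $\beta\log n$ tight bins. Condition on a placement of $S$ with this property.

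Let $S'$ be a set at distance $\ell$. Let $n_j$ be the number of tight bins of layer $j$ that meet $S\setminus S'$. A tight bin holds at most $t$ defectives, so $\sum_jn_j\ge(\ell\beta/t)\log n$. If $S'$ is a competitor, then each of these bins must receive an element of $S'\setminus S$.

Put $\bar r=\max\{r,r'\}$ and $\delta=\e^{-3t/\beta}/\bar r$. In layer $j$ there are at most $\ell^{n_j}$ ways to assign distinct elements of $S'\setminus S$ to the $n_j$ bins. Each assignment is realised with probability at most $(\bar r/k)^{n_j}$. For $\ell\le\delta k$, the set $S'$ is thus a competitor with probability at most
\[
(\bar r\ell/k)^{\sum_jn_j}\le n^{-3\ell}.
\]
There are at most $n^{2\ell}$ sets at distance $\ell$, and $\sum_{\ell\ge1}n^{-\ell}=o(1)$.
\end{proof}

\subsection{Reference Blocks}\label{sec:ref}

Fix a set $R\subseteq[n]$ of $\lceil(n/k)\log^2n\rceil$ items. Its labels can be learned at negligible cost by a standard covering argument; compare \cite{CF}.

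\begin{lemma}\label{lem:R}
There are $(\log n)^{O(1)}$ tests whose outcomes determine $\vS\cap R$ w.h.p.
\end{lemma}

\begin{proof}
Put $d=\lceil2\log^2n\rceil$. W.h.p.\ $t\le|\vS\cap R|\le d$. Let $A\ne A'$ be subsets of $R$ with sizes in $[t,d]$, labelled so that $A\not\subseteq A'$. Choose a $t$-set $T\subseteq A$ with $T\not\subseteq A'$. A $(1/d)$-random subset of $R$ meets $A\cup A'$ exactly in $T$ with probability at least $d^{-t}(1-1/d)^{2d}\ge d^{-t}/16$. Such a test is positive for $A$ and negative for $A'$. There are at most $n^{2d}$ pairs, so some family of $\lceil33d^{t+1}\log n\rceil$ tests separates all of them.
\end{proof}

A \emph{gadget} consists of a load $r'>0$, block means $\rho_1,\dots,\rho_J>0$ and subsets $I_1,\dots,I_s\subseteq[J]$, none of which depend on $n$. With independent $\vW_i\sim\Po(\rho_i)$, its \emph{shifts} are the $s$ sums $\sum_{i\in I_l}\vW_i$. Its \emph{value} is
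\[
\gamma=\frac{r'}{s}\,\E\,\varphi\Big(r',\Big\{t-\sum_{i\in I_l}\vW_i:\ l\in[s]\Big\}\Big).
\]
For $r\in[r_1,t]$ and $\gamma>0$, put
\[
c(r,\gamma)=\frac1{h(r)}+\frac1\gamma\max\Big\{0,\ \vartheta-\frac{g(r)}{h(r)}\Big\}.
\]

\begin{proposition}\label{prop:gadget}
Let $r\in[r_1,t]$ and $c>c(r,\gamma)$. Then $ck\log(n/k)$ tests allow success
\begin{enumerate}
\item[(a)] w.h.p., if $\gamma$ is the value of a gadget;
\item[(b)] with probability at least $1/\e-o(1)$, if $\gamma=\frac{r'}2\varphi(r',\{t-1,t\})$ for some $r'>0$;
\item[(c)] w.h.p., if $\gamma=r'\varphi(r',\Theta)/|\Theta|$ for some $r'>0$ and $\Theta\subseteq[t]$, provided that tests may use any threshold in $\Theta\cup\{t\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $c_0>1/h(r)$ and $c_1>0$ with $c_0g(r)+c_1\gamma>\vartheta$ and $c_0+c_1<c$. Put
\[
\Delta_0=\lceil c_0r\log(n/k)\rceil,\qquad \Delta_1=\lceil(c_1r'/s)\log(n/k)\rceil .
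\]
For large $n$ we can fix disjoint \emph{blocks} $Q_{j,i}\subseteq R$ of size $\lfloor\rho_in/k\rfloor$, for $j\in[\Delta_1]$ and $i\in[J]$. On $V=[n]\setminus R$, take $\Delta_0$ plain layers of load $r$ and $\Delta_1$ further layers of load $r'$. The design consists of
\begin{itemize}
\item the tests of Lemma~\ref{lem:R};
\item every bin of every plain layer;
\item the pools $A\cup\bigcup_{i\in I_l}Q_{j,i}$, for $j\in[\Delta_1]$, $l\in[s]$ and every bin $A$ of the $j$th further layer.
\end{itemize}
It is non-adaptive, has no multi-edges, and uses $(c_0+c_1+o(1))k\log(n/k)$ tests.

W.h.p.\ the algorithm learns $\vS\cap R$, and with it $k'=|\vS\cap V|=k-O(\log^2n)$. The tests of the $j$th further layer then read that layer at the known set
\[
\Theta_j=[t]\cap\Big\{t-\sum_{i\in I_l}|\vS\cap Q_{j,i}|:\ l\in[s]\Big\}.
\]
The numbers of defectives in any fixed number of blocks converge jointly to independent Poisson variables with the corresponding means $\rho_i$. So the bounded, exchangeable variables $\varphi(r',\Theta_j)$ have mean $s\gamma/r'+o(1)$ and pairwise covariances $o(1)$. By Chebyshev's inequality, w.h.p.\ their sum is $(c_1\gamma+o(1))\log(n/k)$.

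Since $\log k=(\vartheta+o(1))\log(n/k)$, conditions \eqref{eq:C1} and \eqref{eq:C2} hold w.h.p.\ for some fixed $\eps>0$. The layers are independent of $\vS$, so we may condition on $\vS$ and apply Proposition~\ref{prop:layers}.

(b) Use the same construction with $s=2$ and a single block $Q\subseteq R$ of size $\lfloor n/k\rfloor$, shared by all further layers. Test each of their bins $A$ both as $A$ and as $A\cup Q$. With probability $1/\e+o(1)$, the block $Q$ holds exactly one defective. In that case $\Theta_j=\{t-1,t\}$ for all $j$, and Proposition~\ref{prop:layers} applies as before.

(c) Take $s=|\Theta|$ and $V=[n]$, and read every further layer at $\Theta$ directly.
\end{proof}

\subsection{Producing All Shifts}

To obtain a gadget of value $\Omega(t)$, we need all shifts $0,\dots,t-1$ from $O(t)$ tests per bin. Independent shifts would lose a coupon-collector factor of $\log t$. We avoid this loss with a binary expansion that leaves room for the Poisson fluctuations.

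\begin{lemma}\label{lem:ladder}
There is an absolute constant $C_0$ with the following property. For every $t$, there are block means and $s\le C_0t$ index sets whose shifts include $0,1,\dots,t-1$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Start with $N=10^6$ blocks of mean $320/N$, and with the $N+1$ initial segments of $[N]$, including the empty one, as index sets. The probability that some block has count at least $2$ is at most $320^2/(2N)<0.06$. By Chebyshev's inequality, the total count is below $256$ with probability at most $320/64^2<0.08$. Outside these two events, the shifts include all integers in $[0,\ell_0]$, where $\ell_0=256$.

Define $\ell_{i+1}=2\ell_i-2\ell_i^{3/4}$, so that $\ell_{i+1}\ge\frac32\ell_i$. In step $i=0,1,\dots$, add a block of mean $\ell_i-\ell_i^{3/4}$. Double the family by taking every index set both with and without the new block. By Chebyshev's inequality, the new count lies in $[\ell_i-2\ell_i^{3/4},\ell_i]$ with probability at least $1-\ell_i^{-1/2}$. If it does, and if the old shifts included all integers in $[0,\ell_i]$, then the new shifts include all integers in $[0,\ell_{i+1}]$. The total failure probability is at most
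\[
0.14+\frac1{16}\sum_{i\ge0}(2/3)^{i/2}<\frac12 .
\]
After $i$ steps there are $(N+1)2^i$ index sets, and $\ell_i=256\cdot2^i\prod_{j<i}(1-\ell_j^{-1/4})$. The product is bounded below by a positive absolute constant, because the $\ell_j$ grow geometrically. Stopping at the first $i$ with $\ell_i\ge t$ therefore leaves at most $C_0t$ index sets.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}(b), \ref{thm:beat} and~\ref{thm:variants}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The Chernoff bound gives
\begin{equation}\label{eq:tail}
\varphi(t/5,[t])=-\log\pr(\Po(t/5)\ge t)\ge(\log5-\tfrac45)\,t>0.809\,t .
\end{equation}
With load $r'=t/5$, the gadget of Lemma~\ref{lem:ladder} thus has value $\gamma\ge0.08\,t/C_0$. We have $c(r_1,\gamma)\le1/\log2+\vartheta/\gamma$ and $\vartheta\log(n/k)=(1+o(1))\log k$. So Proposition~\ref{prop:gadget}(a) proves the claim with $C=13C_0$.
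\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beat}]
Since $\theta>\theta_t$, we have $\vartheta>g^*/h(r_2)$. Hence every $\gamma>g^*$ satisfies
\begin{equation}\label{eq:beat}
c(r_2,\gamma)<c(r_2,g^*)=\vartheta/g^*\le\cinf .
\end{equation}
The first assertion follows from Lemma~\ref{lem:pair}(a) and Proposition~\ref{prop:gadget}(b) with $r'=u$. For $t>6500$, take the gadget with load $u$, one block of mean $\log(u/7)$, and index sets $\emptyset$ and $\{1\}$. Its value exceeds $g^*$ by Lemma~\ref{lem:pair}(b), and Proposition~\ref{prop:gadget}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
The lower bounds were proved in Section~\ref{sec:lower}. For the upper bounds we use Proposition~\ref{prop:gadget}(c). By \eqref{eq:tail}, the choice $r=r_1$, $r'=t/5$, $\Theta=[t]$ has $\gamma>0.1618\,t>t/6.2$. The choice $r=r_2$, $r'=u$, $\Theta=\{t-1,t\}$ beats $\cinf$ by Lemma~\ref{lem:pair}(a) and \eqref{eq:beat}. With multi-edges, including every item of a pool twice gives the threshold $\lceil t/2\rceil$. This equals $t-1$ for $t\in\{2,3\}$, so the second choice is available there as well.
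\end{proof}

\section{Linear Number of Defectives}\label{sec:linear}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We may assume that $J$ is an integer and $J\le n/t$. Fix disjoint sets $Q_1,\dots,Q_J$ of $t-1$ items each. Test $Q_j\cup\{x\}$ for all $j$ and all $x\notin Q_j$, and output the union of the positive pools. Every pool has exactly $t$ items, so the output contains only defectives. It contains all of them if some $Q_j$ is entirely defective and there are at least $t$ defectives in total. This fails with probability at most $(1-\alpha^{t-1})^J+o(1)=o(1)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:overlap}}

Write $q=q(r)$, $P=P_u(r)$, $L=\log(1/q)$ and $y=r-u\in[0,1]$. As functions of $r$, we have $q'=-P$ and $P'=-Py/r$.

Let $q_t=\pr(\Po(t)\le t-1)$. Then $q_{t+1}-q_t=b_t-\int_t^{t+1}P_t(x)\,\mathrm dx>0$. So for $r\in[r_1,t]$ we have $1/2\ge q\ge q_t\ge q_2=3\e^{-2}>1/\e$, that is,
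\begin{equation}\label{eq:L}
\log2\le L<1 .
\end{equation}

\paragraph{Step 1: $rP^2\le q^2L$ on $[r_1,t]$.}
Put $\Phi(r)=q^2L-rP^2$. Then
\[
\Phi'(r)=-P\big[q(2L-1)-P(2y-1)\big].
\]
The function $x\mapsto x(2\log(1/x)-1)$ has derivative at most $-1$ on $[1/\e,1/2]$. Hence $q(2L-1)\ge\log2-\frac12+(\frac12-q)$. Since $P_u$ decreases on $[u,\infty)$, \eqref{eq:r} gives $\frac12-q\ge(r-r_1)P\ge(y-\log2)P$. The bracket is therefore at least
\[
\log2-\tfrac12-P\,(y-1+\log2).
\]
Now $y-1+\log2=\log2-(t-r)\le(r/t)\log2$, and $Pr/t=P_t(r)\le b_2<0.271$. So the bracket exceeds $0.729\log2-\frac12>0$, and $\Phi$ decreases on $[r_1,t]$.

It remains to check that $\Phi(t)=q_t^2\log(1/q_t)-tb_t^2\ge0$. The function $x^2\log(1/x)$ increases on $(0,1/2]$. For $t\ge6$, \eqref{eq:stirling} thus gives
\[
q_t^2\log(1/q_t)\ge q_6^2\log(1/q_6)>0.160>\frac1{2\pi}\ge tb_t^2,
\]
where $q_6=179.8\,\e^{-6}$. The other four cases are evaluated directly:
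\[
\begin{array}{c|cccc}
t&2&3&4&5\\\hline
q_t&3\e^{-2}&\frac{17}2\e^{-3}&\frac{71}3\e^{-4}&\frac{523}8\e^{-5}\\
q_t^2\log(1/q_t)&>0.148&>0.153&>0.156&>0.158\\
tb_t^2&<0.147&<0.151&<0.153&<0.155
\end{array}
\]

\paragraph{Step 2: The Poisson--Charlier expansion.}
For a bounded function $f$ on the non-negative integers, let
\[
K_f(\alpha)=\E[f(\vB+\vX_1)f(\vB+\vX_2)]\qquad\text{and}\qquad\nabla f(x)=f(x+1)-f(x).
\]
Differentiating the three Poisson means gives $K_f'=rK_{\nabla f}$. Take $f(x)=\mathbf 1\{x\le u\}$. Then $|K_f^{(j)}|\le(4r)^j$ and $K_f^{(j)}(0)=r^j(\E\nabla^jf(\Po(r)))^2$. By Taylor's theorem,
\[
\frac{p(r,\alpha)}{q^2}=1+\sum_{j\ge1}A_j\alpha^j\qquad\text{with all }A_j\ge0 .
\]
Setting $\alpha=1$ gives $\sum_jA_j=\e^L-1$. Moreover, $\E\nabla f(\Po(r))=-P$ and $\E\nabla^2f(\Po(r))=Py/r$. The function $y^2/(2r)$ increases on $[u,t]$, so Step 1 gives
\[
A_1=\frac{rP^2}{q^2}\le L,\qquad A_2=A_1\frac{y^2}{2r}\le\frac L{2t}\le\frac L4 .
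\]

\paragraph{Step 3: Comparison with the exponential series.}
Using $\alpha^j\le\alpha^3$ for $j\ge3$, we obtain
\[
\frac{p(r,\alpha)}{q^2}\le1+L(\alpha-\alpha^3)+\frac L4(\alpha^2-\alpha^3)+(\e^L-1)\alpha^3 .
\]
On the other hand,
\[
q^{-\alpha}=\e^{L\alpha}=1+L(\alpha-\alpha^3)+\frac{L^2}2(\alpha^2-\alpha^3)+(\e^L-1)\alpha^3-\sum_{j\ge4}\frac{L^j}{j!}(\alpha^3-\alpha^j).
\]
We have $\alpha^3-\alpha^j\le(j-3)(\alpha^2-\alpha^3)$ and $\sum_{j\ge4}(j-3)/j!=\frac{11}2-2\e<0.064$. By \eqref{eq:L},
\[
q^{-\alpha}-\frac{p(r,\alpha)}{q^2}\ge(\alpha^2-\alpha^3)\,L\,\big(0.436L-\tfrac14\big)\ge0 .
\]
This is the first inequality of the lemma.

The second follows from the first, as in the proof of \cite[Proposition 1.7]{HMR}. The function $x\mapsto2x-1+(1-x)^{2-\alpha}-x^{2-\alpha}$ is concave on $[0,1/2]$ and vanishes at both endpoints. It is therefore non-negative at $x=q$, which gives $1-2q+q^{2-\alpha}\le(1-q)^{2-\alpha}$. \qed

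\section{Proof of Lemma~\ref{lem:pair}}

Put $b=b_u$ and expand $g(r)=\sum_{j\ge1}rP_u(r)^j/j$. The $j$th term is largest at $r=u+1/j$. There, with $x=1/(ju)$,
\[
rP_u(r)^j=ub^j\,\frac{(1+x)^{1+1/x}}{\e}=ub^j\exp\Big(\frac1x\int_0^x\log(1+v)\,\mathrm dv\Big)\le ub^j\Big(1+\frac x2\Big)
\]
by Jensen's inequality. Summing over $j$ gives
\begin{equation}\label{eq:gstar}
-u\log(1-b)=g(u)\le g^*\le G:=-u\log(1-b)+\frac12\sum_{j\ge1}\frac{b^j}{j^2}.
\end{equation}
Together with \eqref{eq:stirling}, this proves $g^*=\sqrt{t/(2\pi)}+O(1)$. Below we use $\sum_{j\geq1}b^j/j^2\le b\big(1+\frac{b}{4(1-b)}\big)$.

(a) Since $P_{u-1}(u)=P_u(u)=b$, the quantity in question is $\gamma=-\frac u2\log(1-2b)$. Direct evaluation gives
\[
\begin{array}{c|ccc}
u&1&2&3\\\hline
\gamma&>0.665&>0.779&>0.891\\
G&<0.664&<0.778&<0.881
\end{array}
\]
For $u\ge4$, comparing the power series of the two logarithms gives
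\[
\gamma-G\ge\frac b2\Big(ub+2ub^2-1-\frac{b}{4(1-b)}\Big).
\]
The bracket increases with $u$, because $\sqrt u\,b_u$ increases and $b_u$ decreases. At $u=4$ it exceeds $0.781+0.305-1.061>0$.

(b) Put $\rho=\log(u/7)$. For every integer $i\ge0$ we have $P_{u-i}(u)\ge b\big(1-\frac{i(i-1)}{2u}\big)$. For $i\le u$ this follows from $P_{u-i}(u)=b\prod_{l<i}(1-l/u)$. For $i>u$ the left side is zero and the right side is not positive. Hence
\[
\E\big[P_u(u)+\mathbf 1\{\vW\ge1\}P_{u-\vW}(u)\big]\ge b(2-\xi),\qquad\text{where}\quad\xi=\e^{-\rho}+\frac{\rho^2}{2u}=\frac{7+\rho^2/2}{u}.
\]
For $u\ge6500$, \eqref{eq:stirling} gives
\[
u(b-\xi)\ge0.398\sqrt u-7-\tfrac12\log^2(u/7)>1.7,
\]
because the middle expression exceeds $1.7$ at $u=6500$ and increases from there on. By the convexity of $z\mapsto-\log(1-z)$,
\begin{align*}
\frac u2\,\E\,\varphi(u,\{t-\vW,t\})&\ge-\frac u2\log(1-2b+b\xi)
=-u\log(1-b)-\frac u2\log\Big(1-\frac{b(b-\xi)}{(1-b)^2}\Big)\\
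&\ge-u\log(1-b)+\frac b2\,u(b-\xi).
\end{align*}
Since $1.7>1+\frac b{4(1-b)}$, the last expression exceeds $G$. Now \eqref{eq:gstar} completes the proof. \qed

\end{document}
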